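\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{sbthm}[subsubsection]{Theorem}
\newtheorem{sbprop}[subsubsection]{Proposition}
\newtheorem{sblem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[subsection]{}
\newtheorem{sbpara}[subsubsection]{}
\newtheorem{sbeg}[subsubsection]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\bs}{\backslash}

\begin{document}

\title{Drinfeld modular varieties and a second compactification of arithmetic quotients of buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
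\maketitle

\begin{abstract}
A Drinfeld modular variety of rank $d$ maps to an arithmetic quotient of the Bruhat-Tits building of $\PGL_d$. Fukaya, Kato and Sharifi compactified this quotient, and they predicted that the map extends to the projective limit of the toroidal compactifications. We show that the prediction fails whenever $d\geq 3$: the largest Hausdorff quotient of their space to which the map extends is the minimal compactification. We then put a different Hecke-equivariant topology on the same set and prove that it gives a compact Hausdorff space for which the prediction is true. With the limit of all projective compactifications in place of the toroidal limit, both results hold for every coefficient ring and every level.
\end{abstract}

\section{Introduction}

\begin{para}\label{classical}
Over $\C$, a moduli space of polarized abelian varieties has toroidal compactifications, which are algebraic, and the reductive Borel-Serre compactification, which is defined through norms. The identity of the moduli space extends to a continuous map from the projective limit of the former to the latter. See Goresky-Tai \cite{GT}, Kato-Usui \cite{KU} and Kato-Nakayama-Usui \cite{KNU}.
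\end{para}

\begin{para}\label{notation}
Let $F$ be a global function field, $v$ a place of $F$, and $A$ the ring of elements of $F$ with no pole outside $v$. Let $\A$ be the ring of adeles outside $v$, and let $\C_v$ be a completed algebraic closure of $F_v$. Set $V=F^d$ and $G=\GL_d$, and let $X$ be the building of homothety classes of norms on $F_v^d$. For a compact open subgroup $K$ of $G(\A)$, let $M_K$ be the moduli space over $\C_v$ of Drinfeld $A$-modules of rank $d$ and level $K$. The absolute value on the period lattice gives a map
$$\pi\colon M_K(\C_v)\to \fX_K:=G(F)\bs (X\times G(\A)/K).$$

Fukaya, Kato and Sharifi \cite{FKS} enlarge $X$ to two spaces $\bar X\to \bar X^{\flat}$ whose quotients $\bar\fX_K\to\bar\fX_K^{\flat}$ are compact Hausdorff. The first is their analogue of the reductive Borel-Serre compactification, and the second is the minimal one. The first application that they propose is the analogue of \ref{classical}. They predict \cite[4.7.3(3)]{FKS} that $\pi$ extends to a continuous map from the projective limit of the toroidal compactifications of $M_K$ to $\bar \fX_K$. These compactifications were later constructed for $A=\F_q[T]$ in \cite{FKS2}.

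By a \emph{branch} we mean a morphism $D\setminus\{o\}\to M_K$, where $D$ is a smooth curve over $\C_v$ and $o\in D(\C_v)$. Limits along a branch are taken as $s\to o$ in $D(\C_v)$. A branch has a limit in any projective limit of proper compactifications, so the following theorem disproves the prediction.
\end{para}

\begin{thm}\label{thmA}
Let $f$ be a continuous map from $\bar\fX_K$ to a Hausdorff space. Then $f\circ\pi$ has a limit along every branch if and only if $f$ factors through $\bar\fX_K^{\flat}$. In particular, if $d\geq3$, there is a branch along which $\pi$ has no limit in $\bar\fX_K$.
\end{thm}

\begin{para}
The cause is that the logarithm of the absolute value of a Drinfeld exponential grows like a power multiplied by a periodic factor. Algebraic compactifications see the ratios of these logarithms, while $\bar X$ sees the ratios of the periods themselves.

We build the periodic factor into the way a norm passes to a quotient space. This gives a new topology on the set $\bar X$, which we call the \emph{Tate topology}. We denote the resulting space by $\bar X^{\natural}$ and its quotient by $\bar\fX_K^{\natural}$. The group $G(F)$ acts on $\bar X^{\natural}$ by homeomorphisms, and each stratum keeps its usual topology.

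Let $\bar M_K$ be the projective limit of the Berkovich spaces of all projective compactifications of $M_K$. The main result of this paper is as follows.
\end{para}

\begin{thm}\label{thmB}
Let $A$, $d$ and $K$ be arbitrary.
\begin{enumerate}
\item[(1)] The space $\bar\fX_K^{\natural}$ is compact Hausdorff, $\fX_K$ is open and dense in it, and $\bar\fX_K^{\natural}\to\bar\fX_K^{\flat}$ is continuous.
\item[(2)] The map $\pi$ extends uniquely to a continuous surjection $\bar M_K\to\bar\fX_K^{\natural}$.
\item[(3)] If $A=\F_q[T]$ and $K$ is the principal congruence subgroup of a nonconstant level $N$, then $\pi$ extends to a continuous map into $\bar\fX_K^{\natural}$ from the projective limit of the spaces of $\C_v$-points of the toroidal compactifications of \cite{FKS2}.
\end{enumerate}
\end{thm}

One cannot instead keep the old topology and move the building equivariantly.

\begin{thm}\label{thmC}
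Let $d\geq3$, and let $\sigma\colon X\to X$ be continuous and $G(F)$-equivariant. Then there is a branch along which $\sigma\circ\pi$ has no limit in $\bar\fX_K$.
\end{thm}

\begin{para}
The set $\bar X$, and all the reduction theory behind \ref{thmB}(1), come from \cite{FKS}. The formulas for absolute values of exponentials and division values go back to Drinfeld \cite{D}. For $A=\F_q[T]$, their piecewise linear nature was exploited by Gekeler \cite{Ge}, and it underlies the cone decompositions of \cite{FKS2}. Theorem \ref{thmA} may be compared with the problem of the greatest common quotient of the Borel-Serre and toroidal compactifications, which was raised by Harris and Zucker and studied by Ji \cite{J}.
\end{para}

\begin{para}
We do not construct toroidal compactifications for general $A$, and the proofs do not need them. We also leave open whether $\bar\fX_K^{\natural}$ and $\bar\fX_K$ are abstractly homeomorphic at a fixed level.
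\end{para}

\begin{para}
Twisted subquotients of norms are introduced in \S\ref{local}. The Tate topology is defined in \S\ref{global}, where \ref{thmB}(1) is proved. The remaining statements are proved in \S\ref{drinfeld}.
\end{para}

\section{Norms over local fields}\label{local}

Let $q$ be the order of the residue field of $F_v$, and normalize the absolute value so that $|F_v^\times|=q^{\Z}$. In this section, $H$ is an $F_v$-vector space of finite dimension $n$.

\subsection{Norms and volumes}

\begin{sbpara}\label{norms}
Norms are ultrametric. We recall some facts from \cite{GI}. Every subspace of $H$ has an orthogonal complement for a given norm. The space $X_H$ of homothety classes of norms on $H\neq0$ has the metric
$$\inf_{c>0}\ \sup_{x\neq 0}\ \bigl|\log(c\mu(x)/\mu'(x))\bigr|,$$
and its closed balls are compact. Convergence of norms will mean that their ratios tend to $1$ uniformly.

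For $H''\subset H'\subset H$, we write $\mu_{H'/H''}$ for the quotient norm of $\mu|H'$. The infimum which defines it is attained.
\end{sbpara}

\begin{sbpara}\label{Phi}
Fix a Haar measure on $H$, and let $\vol_\mu(s)$ be the measure of $\{x\mid\mu(x)\leq s\}$. For $H=0$, we take $\vol_\mu=1$. We have $\vol_\mu(qs)=q^n\vol_\mu(s)$. For $H'\subset H$ and compatible measures, we have
$$\vol_\mu=\vol_{\mu|H'}\cdot\vol_{\mu_{H/H'}}.$$
For an integer $r\geq0$ with $r+n>0$, set
$$\Phi_{r,\mu}(t)=\int_0^t\vol_\mu(s)\,s^r\,\frac{ds}{s},\qquad \Psi_{r,\mu}=\Phi_{r,\mu}^{1/(r+n)}.$$
If $r=n=0$, let $\Psi_{r,\mu}$ be the identity. Then $\Psi=\Psi_{r,\mu}$ is an increasing homeomorphism of $\R_{\geq0}$ such that $\Psi(qt)=q\Psi(t)$. Consequently, composing a norm with $\Psi$ or $\Psi^{-1}$ gives a norm, and
\begin{equation}\label{bounded}
q^{-1}\leq\Psi(t)/(t\Psi(1))\leq q\qquad(t>0).
\end{equation}

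For $r+n>0$ and $c>0$, we have
\begin{equation}\label{scale}
\Phi_{r,c\mu}(ct)=c^r\Phi_{r,\mu}(t).
\end{equation}
If $c^{-1}\mu\leq\mu'\leq c\mu$, then $\Phi_{r,\mu}(t/c)\leq\Phi_{r,\mu'}(t)\leq\Phi_{r,\mu}(ct)$. By periodicity, it follows that $\Phi_{r,\mu'}/\Phi_{r,\mu}\to1$ uniformly as $\mu'\to\mu$.
\end{sbpara}

\begin{sblem}\label{inj}
Let $\nu,\nu'$ be norms on $H\neq0$. If $\Phi_{r,\nu}\circ\nu$ and $\Phi_{r,\nu'}\circ\nu'$ are proportional, then so are $\nu$ and $\nu'$.
\end{sblem}

\begin{proof}
The two norms have the same chain of balls $(B_j)_{j\in\Z}$, which we take to be increasing. Let $t_j$ and $t_j'$ be their maxima on $B_j$. We have
$$\Phi_{r,\nu}(t_{j+1})-\Phi_{r,\nu}(t_j)=\vol(B_j)\int_{t_j}^{t_{j+1}}s^{r-1}ds.$$
So the integrals for $\nu'$ are $c$ times those for $\nu$, with $c$ independent of $j$. If $r>0$, summation gives $(t'_j)^r=ct_j^r$. If $r=0$, summation from $t_j$ to $qt_j$ gives $c=1$, and then $t_j'/t_j$ is constant.
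\end{proof}

\subsection{Twisted subquotients}

\begin{sbpara}\label{twist}
For $H''\subsetneq H'\subset H$ and $r\geq0$, define a norm on $H'/H''$ by
$$\mu^{[r]}_{H'/H''}=\Psi_{r,\mu|H''}\circ\mu_{H'/H''}.$$
By \ref{Phi}, its class depends only on the class of $\mu$, and it does so continuously. By \eqref{bounded}, this class lies within distance $\log q$ of that of $\mu_{H'/H''}$. The two classes are equal if $H''=0$.
\end{sbpara}

\begin{sblem}\label{trans}
Let $H_1\subset H_2\subset H$, let $r'=r+\dim H_1$, and let $\nu=\Psi_{r,\mu|H_1}\circ\mu_{H/H_1}$.
\begin{enumerate}
\item[(1)] If $r'>0$, then $\Phi_{r,\mu|H_2}=r'\,\Phi_{r',\nu|(H_2/H_1)}\circ\Psi_{r,\mu|H_1}$.
\item[(2)] If $H_2\subsetneq H_3\subset H$, then $\nu^{[r']}_{H_3/H_2}$ and $\mu^{[r]}_{H_3/H_2}$ are proportional.
\end{enumerate}
\end{sblem}

\begin{proof}
Put $u=\Psi_{r,\mu|H_1}(s)$. Then $\vol_{\nu|(H_2/H_1)}(u)=\vol_{\mu_{H_2/H_1}}(s)$ and
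$$r'u^{r'}\frac{du}{u}=\vol_{\mu|H_1}(s)\,s^r\frac{ds}{s}.$$
Multiplying and integrating, we obtain (1). Part (2) is trivial if $r'=0$. Otherwise it follows from (1), since $\nu_{H_3/H_2}=\Psi_{r,\mu|H_1}\circ\mu_{H_3/H_2}$.
\end{proof}

\section{Spaces associated to function fields}\label{global}

For an $F$-vector space $W$, we write $W_v=F_v\otimes_FW$. All parabolic subgroups are defined over $F$.

\subsection{Review of the Satake topology}

\begin{sbpara}
A parabolic subgroup $P$ of $G$ corresponds to a flag $0=V_{-1}\subsetneq V_0\subsetneq\dots\subsetneq V_m=V$. Set
$$n_i=\dim V_i,\qquad \fZ(P)=\prod_{i=0}^mX_{(V_i/V_{i-1})_v}.$$
The set $\bar X$ consists of the pairs $(P,\nu)$ with $\nu=(\nu_i)_i\in\fZ(P)$. We call $\fZ(P)$ the stratum of $P$, so $X$ is the stratum of $G$. The map $\bar X\to\bar X^{\flat}$ retains only $(V_0,\nu_0)$. We often use the same letter for a class of norms and for a representative.

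Let $\bar X(P)$ be the set of the $b=(Q,\nu)$ with $Q\supset P$. If $(W_j)_j$ is the flag of $Q$, then each $V_i/V_{i-1}$ is a subquotient of one $W_j/W_{j-1}$, and $\nu_j$ induces a norm on it. This defines $\phi_P\colon\bar X(P)\to\fZ(P)$.

Let $1\leq i\leq m$, and take nonzero $x\in(V_{i-1}/V_{i-2})_v$ and $y\in(V_i/V_{i-1})_v$. We let $D_P(x,y)$ be the set of the $b\in\bar X(P)$ for which one of the following holds:
\begin{enumerate}
\item[(i)] $V_{i-1}$ belongs to the flag of $Q$;
\item[(ii)] it does not, and $x$ is strictly shorter than $y$ for the norms induced by the relevant $\nu_j$.
\end{enumerate}
A net \emph{tends to $P$} if it is eventually in $\bar X(P)$ and eventually in each $D_P(x,y)$.
\end{sbpara}

\begin{sbpara}\label{satake}
A net $(b_\alpha)$ converges to $(P,\nu)$ in the Satake topology if and only if it tends to $P$ and $\phi_P(b_\alpha)\to\nu$. This restates \cite[3.4.9]{FKS}. Indeed, while $\phi_P(b)$ stays in a compact set, the coordinate $t_i$ used there is zero in case (i). In case (ii), it is within a bounded factor of the ratio of the lengths of $x$ and $y$.
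\end{sbpara}

\begin{sbpara}\label{facts}
The space $\bar\fX_K=G(F)\bs(\bar X\times G(\A)/K)$ is a finite disjoint union of spaces $\Gamma\bs\bar X$ with $\Gamma=G(F)\cap gKg^{-1}$. We use the following results of \cite[3.6.5, 4.1.4, 4.5.3, 4.6.2]{FKS} on the Satake topologies.
\begin{enumerate}
\item[(1)] The map $\bar X\to\bar X^{\flat}$ is continuous, and the spaces $\Gamma\bs\bar X$ and $\Gamma\bs\bar X^{\flat}$ are compact Hausdorff.
\item[(2)] Any $\xi,\xi'\in\bar X$ have neighborhoods $U,U'$ such that $\gamma\xi=\xi'$ for every $\gamma\in\Gamma$ with $\gamma U\cap U'\neq\varnothing$.
\item[(3)] Let $\Gamma_{(P)}$ be the group of elements of $\Gamma\cap P(F)$ which act by a scalar on each $V_i/V_{i-1}$. It has finite index in the stabilizer in $\Gamma$ of any point of the stratum of $P$.
\end{enumerate}
\end{sbpara}

\subsection{Tate topology}

\begin{sbpara}
Define $\phi_P^{\natural}\colon\bar X(P)\to\fZ(P)$ by taking the $i$th component of $\phi_P^{\natural}(Q,\nu)$ to be the class of
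$$(\nu_j)^{[\dim W_{j-1}]}_{V_i/V_{i-1}},\qquad\text{where } W_{j-1}\subset V_{i-1}\subset V_i\subset W_j.$$
This map is $P(F)$-equivariant, continuous on each stratum, and the identity on the stratum of $P$. By \ref{trans}(2), for $P\subset Q$ and $b\in\bar X(Q)$, we have
\begin{equation}\label{compat}
\phi_P^{\natural}(b)=\phi_P^{\natural}(Q,\phi_Q^{\natural}(b)).
\end{equation}

The \emph{Tate topology} is the topology generated by the sets $D_P(x,y)$ and the sets $(\phi_P^{\natural})^{-1}(U)$, for all $P$ and all open $U\subset\fZ(P)$. No choices are involved, so $G(F)$ acts by homeomorphisms.
\end{sbpara}

\begin{sbprop}\label{conv}
A net $(b_\alpha)$ converges to $(Q,\nu)$ in $\bar X^{\natural}$ if and only if it tends to $Q$ and $\phi_Q^{\natural}(b_\alpha)\to\nu$.
\end{sbprop}

\begin{proof}
The conditions are necessary by definition. Suppose that they hold, and let $P\subset Q$. By \eqref{compat}, we have $\phi_P^{\natural}(b_\alpha)\to\phi_P^{\natural}(Q,\nu)$. It remains to consider a set $D_P(x,y)$ containing $(Q,\nu)$.

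Suppose that $V_{i-1}$ is not in the flag of $Q$. Twisting composes a norm with an increasing function. So a point $b\in\bar X(Q)$ lies in $D_P(x,y)$ if and only if $(Q,\phi_Q^{\natural}(b))$ does. This is an open condition on $\phi_Q^{\natural}(b)$.

If $V_{i-1}=W_{j-1}$, lift $x$ to $\tilde x\in(W_{j-1}/W_{j-2})_v$. Then $D_Q(\tilde x,y)\subset D_P(x,y)$. In both cases, the net is eventually in $D_P(x,y)$.
\end{proof}

\begin{sbpara}\label{conseq}
We record three consequences.

(1) Each stratum has its usual topology, and $X$ is open. Each point has a countable base of neighborhoods. Indeed, once $\phi_P^{\natural}(b_\alpha)$ converges, it suffices to test one pair $(x,y)$ for each $i$, with $x$ multiplied by powers of a uniformizer.

(2) A universal net converges to a point $(P,\nu)$ in the Tate topology if and only if it converges to some point $(P,\nu')$ in the Satake topology, and then $\nu_0=\nu_0'$. For $\phi_P$ and $\phi_P^{\natural}$ are at bounded distance and have the same $0$th component, and bounded subsets of $\fZ(P)$ are relatively compact.

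(3) The subset $X$ is dense. Given $(P,\nu)$, split the flag and define inductively
$$\mu_0=\nu_0,\qquad \mu_i=\Psi^{-1}_{0,\,\mu_0\oplus\dots\oplus\mu_{i-1}}\circ\nu_i,$$
where $\oplus$ denotes the orthogonal sum. Multiplying a norm by a power of $q$ multiplies its volume function by a constant. Hence $\phi_P^{\natural}$ sends each norm $\bigoplus_iq^{ik}\mu_i$ to $\nu$. These norms tend to $P$ as $k\to\infty$.
\end{sbpara}

\subsection{Arithmetic quotients}

\begin{sbpara}
We prove Theorem \ref{thmB}(1). The statement on $\fX_K$ follows from \ref{conseq}(1) and (3). The continuity of $\bar X^{\natural}\to\bar X^{\flat}$ can be tested on universal nets, so it follows from \ref{conseq}(2) and \ref{facts}(1).

A net in $\Gamma\bs\bar X$ has a subnet which converges in the Satake topology. The quotient map is open, so a further subnet lifts to a convergent universal net in $\bar X$. By \ref{conseq}(2), this lift converges in $\bar X^{\natural}$. Thus $\Gamma\bs\bar X^{\natural}$ is quasi-compact.

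For the Hausdorff property, it is enough to show that the orbit relation is closed. Let $(b_\alpha,\gamma_\alpha)$ be a universal net in $\bar X\times\Gamma$ such that $b_\alpha\to(P,\nu)$ and $\gamma_\alpha b_\alpha\to(P',\nu')$ in $\bar X^{\natural}$. These two nets have Satake limits $\xi$ and $\xi'$ in the strata of $P$ and $P'$. By \ref{facts}(2), eventually $\gamma_\alpha\xi=\xi'$. By \ref{facts}(3), the $\gamma_\alpha$ therefore lie eventually in one coset $\gamma\Gamma_{(P)}$. Then $P'=\gamma P\gamma^{-1}$ and
$$\phi_{P'}^{\natural}(\gamma_\alpha b_\alpha)=\gamma\,\phi_P^{\natural}(b_\alpha).$$
In the limit, $(P',\nu')=\gamma(P,\nu)$.\qed
\end{sbpara}

\section{Drinfeld modular varieties}\label{drinfeld}

\subsection{Review of division values}

\begin{sbpara}
Let $\Omega$ be the Berkovich space of $\mathbb{P}^{d-1}$ over $\C_v$ with the $F_v$-rational hyperplanes removed. Each of its points is represented by an injective $F_v$-linear map $z$ from $V_v$ to a complete algebraically closed extension of $\C_v$. The map $\pi\colon\Omega\to X$ sends it to the class of $\mu=|z|$. This map is continuous, proper and surjective \cite{B2}. By Drinfeld's uniformization \cite{D},
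$$M_K^{\an}=G(F)\bs(\Omega\times G(\A)/K).$$
The variety $M_K$ is affine, and $M_K=M_{K'}/(K/K')$ for every open normal subgroup $K'$ of $K$. The space $\bar M_K$ is compact Hausdorff, with $M_K^{\an}$ open and dense. The $\C_v$-points of a variety are dense in its Berkovich space \cite{B1}.
\end{sbpara}

\begin{sbpara}\label{exp}
Let $\hat A\subset\A$ be the closure of $A$. For $(z,g)\in\Omega\times G(\A)$ and $x\in\A^d\setminus\hat A^d$, set
$$\Lambda=V\cap g\hat A^d,\qquad\Lambda(x)=V\cap g(x+\hat A^d),\qquad\delta(x)=\min_{y\in\Lambda(x)}\mu(y).$$
The exponential function of the lattice $z(\Lambda)$ is
$$E(w)=w\prod_{0\neq l\in\Lambda}(1-w/z(l)).$$
We put $e(x)=E(z(y))$ for $y\in\Lambda(x)$. These are the nonzero torsion points of the Drinfeld module. Each ratio $e(x)/e(x')$ is therefore a unit on $M_{K'}$ for $K'$ small enough.

Define
$$n(t)=\sharp\{l\in\Lambda\mid\mu(l)\leq t\},\qquad h(t)=\log t+\sum_{0\neq l\in\Lambda}\max(\log(t/\mu(l)),0),$$
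so that $dh=n(t)\,dt/t$. If $y$ is a shortest vector of $\Lambda(x)$, then $\mu(y-l)=\max(\mu(y),\mu(l))$ for $l\in\Lambda$. Hence
\begin{equation}\label{value}
\log|e(x)|=h(\delta(x)).
\end{equation}

Fix a nonconstant $a\in A$, and let $c$ run over the nonzero elements of $a^{-1}\hat A^d/\hat A^d$. We have $E(aw)=aE(w)\prod_c(1-E(w)/e(c))$. Taking absolute values for $|w|=t$ outside the discrete set $\mu(a^{-1}\Lambda)$, and then using continuity, we obtain
\begin{equation}\label{rec}
h(|a|t)=h(t)+\log|a|+\sum_c\max(h(t)-\log|e(c)|,0)\qquad(t>0).
\end{equation}
\end{sbpara}

\begin{sbpara}\label{trop}
Call a function on $\Omega\times G(\A)$ \emph{tropical} if it is obtained from constants and the functions $\log|e(x)/e(x')|$ by finitely many sums, differences and maxima. Such a function is a difference of two maxima of functions $\log|u|+\text{constant}$, with the $u$ units on some $M_{K'}$. It can thus be written
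$$\max_i\min_j\,(\log|u_{ij}|+c_{ij}).$$
Every unit extends to a morphism from some compactification to $\mathbb{P}^1$. So a tropical function extends to a continuous map $\bar M_{K'}\to[-\infty,\infty]$.

For $k\geq0$, set
$$J_k(x)=\int_{|a|^k\delta(x)}^{|a|^{k+1}\delta(x)}n(t)\,\frac{dt}{t}\ \geq\ \log|a|.$$
By \eqref{value}, \eqref{rec} and induction on $k$, the function $h(|a|^k\delta(x))-\log|e(x)|$ is tropical. Therefore $J_k(x)$ is tropical. On the other hand, $J_k(x)$ factors through $\fX_{K'}$ for $K'$ small enough.
\end{sbpara}

\begin{sbpara}\label{smb}
Suppose that $A=\F_q[T]$. Choose $l_1,\dots,l_d$ successively, with $l_i$ a shortest vector of $\Lambda\setminus\sum_{j<i}Al_j$. Any such sequence is an $A$-basis of $\Lambda$ and is orthogonal for $\mu$ (see \cite{Ge}). It is called a successive minimum basis.
\end{sbpara}

\begin{sbeg}
This example is not needed in the proofs. Let $A=\F_q[T]$ and $d=3$. For $0<|s|<1$, consider the Drinfeld module whose $T$-torsion is $\F_q+\F_qs^{-2}+\F_qs^{-3}$. Scale $\mu$ so that $\mu(l_1)=1$. By \eqref{value}, the numbers $h(\mu(l_i)/q)-h(1/q)$ are $0$, $-2\log|s|$ and $-3\log|s|$.

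For $1/q\leq t<\mu(l_2)$, we have $n(t)=q^{1+\lfloor\log_qt\rfloor}$. On this range, $h$ is therefore an affine function of
$$\Psi(q^{k+u})=q^k(1+(q-1)u)\qquad(k\in\Z,\ 0\leq u\leq1).$$
Since $3/2<q$, the range contains $\mu(l_3)/q$ for $s$ small. Hence $\Psi(\mu(l_3))/\Psi(\mu(l_2))\to3/2$ as $s\to0$. This is the coordinate seen by the Tate topology. The Satake topology sees $\log_q(\mu(l_3)/\mu(l_2))$, which oscillates between $\frac{1}{2(q-1)}$ and $\frac{q}{3(q-1)}$.
\end{sbeg}

\subsection{$\bar X^{\natural}$ and division values}

\begin{sbpara}
Fix $\xi=(P,\nu)\in\bar X$ and $g\in G(\A)$. Let $\omega_i$ be the function $\Phi_{n_{i-1},\nu_i}\circ\nu_i$ on $(V_i/V_{i-1})_v$. It is well defined up to a scalar, and it is homogeneous of degree $n_i$.

For $x\in\A^d\setminus\hat A^d$, let $i(x)$ be the least $i$ such that $\Lambda(x)$ meets $V_i$. Let $m(x)>0$ be the minimum of $\omega_{i(x)}$ on the image of $\Lambda(x)\cap V_{i(x)}$. Define
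$$R_{\xi,g}(x,x')=\begin{cases}0&\text{if } i(x)<i(x'),\\ m(x)/m(x')&\text{if } i(x)=i(x'),\\ \infty&\text{if } i(x)>i(x').\end{cases}$$
For a norm $\mu$ on $V_v$, we write $\mu_i$ for its ordinary subquotient on $(V_i/V_{i-1})_v$.
\end{sbpara}

\begin{sbprop}\label{RR}
Given $x$ and $x'$, the following hold for every sufficiently large $k$.
\begin{enumerate}
\item[(1)] Let $i=i(x)$. For all $\mu\in X$ in a neighborhood of $\xi$ in $\bar X^{\natural}$, the value of $J_k(x)$ at $(\mu,g)$ is
$$c_{i,k}\min_{y\in\Lambda(x)\cap V_i}\Phi_{0,\mu|(V_i)_v}(\mu_i(y)),$$
where $c_{i,k}>0$ is independent of $\mu$ and $x$.
\item[(2)] As $\mu\to\xi$ in $\bar X^{\natural}$, the ratio $J_k(x)/J_k(x')$ tends to $R_{\xi,g}(x,x')$.
\end{enumerate}
\end{sbprop}

\begin{proof}
Let $\Lambda'\subset V$ be an $A$-lattice containing $\Lambda$, $\Lambda(x)$ and $\Lambda(x')$. Let $\kappa_j=\kappa_j(\mu)$ be the value of $\mu_j$ at a fixed nonzero vector. As $\mu\to\xi$, we have $\kappa_j/\kappa_{j-1}\to\infty$, and the classes of the $\mu_j$ stay in compact sets. An $A$-lattice is discrete and cocompact in its $F_v$-span. Hence there is a constant $C\geq1$ such that, for $\mu$ near $\xi$:
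\begin{enumerate}
\item[(a)] if $y\in\Lambda'\cap V_j$ and $y\notin V_{j-1}$, then $\mu(y)\geq\mu_j(y)\geq\kappa_j/C$;
\item[(b)] every vector of $(V_j)_v$ is within distance $C\kappa_j$ of $\Lambda\cap V_j$.
\end{enumerate}
For (b), one first approximates in $(V_j/V_{j-1})_v$ and then uses induction on $j$.

By (b), we have $\delta(x)\leq C\kappa_i$. So by (a), the shortest vectors of $\Lambda(x)$ lie in $V_i$. If $i>0$, then by (b) any $y\in\Lambda(x)\cap V_i$ can be translated by $\Lambda\cap V_{i-1}$ to a vector of length at most $\max(\mu_i(y),C\kappa_{i-1})=\mu_i(y)$. Thus, for every value of $i$,
$$\delta(x)=\min_{y\in\Lambda(x)\cap V_i}\mu_i(y)\in[\kappa_i/C,\,C\kappa_i].$$

Let $\tau_i$ be the covolume of $\Lambda\cap V_i$. If $t\geq C\kappa_i$, the ball of radius $t$ in $(V_i)_v$ maps onto $(V_i)_v/(\Lambda\cap V_i)$. Therefore
$$n(t)\geq\vol_{\mu|(V_i)_v}(t)/\tau_i,$$
with equality if $i=m$ or $t<\kappa_{i+1}/C$. Fix $k$ with $|a|^k\geq C^2$. For $\mu$ near $\xi$, equality then holds on the whole interval of integration of $J_k(x)$. This gives (1), with $c_{i,k}=|a|^{kn_i}(|a|^{n_i}-1)/\tau_i$.

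By \ref{trans}(1) (or trivially if $i=0$), the function $\Phi_{0,\mu|(V_i)_v}\circ\mu_i$ is proportional to $\Phi_{n_{i-1},\eta}\circ\eta$, where $\eta$ is the $i$th component of $\phi_P^{\natural}(\mu)$. As $\eta\to\nu_i$, this gives (2) when $i(x')=i$. If $i(x')>i$, then $\delta(x')/\delta(x)\to\infty$, and
$$\frac{J_k(x)}{J_k(x')}\leq\frac{n(|a|^{k+1}\delta(x))}{n(\delta(x'))}\leq\frac{\vol_{\mu|(V_i)_v}(|a|^{k+1}\delta(x))}{\vol_{\mu|(V_i)_v}(\delta(x'))}\to0.$$
The remaining case follows by symmetry.
\end{proof}

\begin{sbprop}\label{sep}
If $R_{\xi,g}=R_{\xi',g'}$, then $(\xi,g)$ and $(\xi',g')$ have the same class in $\bar\fX_K^{\natural}$ for every $K$.
\end{sbprop}

\begin{proof}
We recover the flag, the rational structures on its graded pieces, and the norms. Recall that $W$ is dense in $\A\otimes W$ for every finite-dimensional $F$-vector space $W$.

For $0\neq x\in\A^d$, define the depth of $x$ to be the least $i$ with $gx\in\A\otimes V_i$. Let $b$ run over $A\setminus\{0\}$, directed by divisibility. For $b$ large, $x/b\notin\hat A^d$ and $i(x/b)$ is the depth of $x$. So $R_{\xi,g}$ determines the ordering by depth, and hence the flag $g^{-1}(\A\otimes V_i)$.

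Let $x$ have depth $i$, and let $\bar x$ be the image of $gx$ in $\A\otimes(V_i/V_{i-1})$. Let $L_i$ be the image there of $g\hat A^d\cap(\A\otimes V_i)$. For $b$ large, $|b|^{n_i}m(x/b)$ is the minimum of $\omega_i$ on
$$(V_i/V_{i-1})\cap(\bar x+bL_i).$$
These sets decrease, and each has only finitely many points in any ball. So the minimum increases to $\omega_i(\bar x)$ if $\bar x\in V_i/V_{i-1}$, and to $\infty$ otherwise. It follows that $\bar x$ is rational if and only if $R_{\xi,g}(x/b,x'/b)$ is eventually bounded for every $x'$ of depth $i$. If $\bar x$ and $\bar x'$ are both rational, this ratio tends to $\omega_i(\bar x)/\omega_i(\bar x')$.

Therefore $g'g^{-1}$ carries $\A\otimes V_i$ onto $\A\otimes V_i'$. The induced maps on the graded pieces are $F$-rational, and they carry $\omega_i$ to a multiple of $\omega_i'$. By \ref{inj}, they carry $\nu_i$ to $\nu_i'$. Choose $\gamma\in G(F)$ which respects the flags and induces these maps. Then $\xi'=\gamma\xi$ and $g'=\gamma ug$, with $u\in P_u(\A)$ and $P_u$ the unipotent radical of $P$. The group $P_u(F)$ is dense in $P_u(\A)$ and fixes $\xi$, so the two classes agree.
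\end{proof}

\subsection{Proof of the main theorem}

A filter on $\Omega\times G(\A)$ will be called \emph{regular} if every tropical function has a limit in $[-\infty,\infty]$ along it.

\begin{sbprop}\label{reg}
The image of a regular filter converges in $\bar\fX_K^{\natural}$.
\end{sbprop}

\begin{proof}
We first show that $J_k(x)/J_k(x')$ has a limit in $[0,\infty]$ along the filter. This is clear if the denominator has a finite limit, since that limit is at least $\log|a|$. Suppose that the denominator tends to $\infty$. If a positive rational number $p/p'$ were strictly between the lower and upper limits of the ratio, then the tropical function $p'J_k(x)-pJ_k(x')$ would have no limit.

Let $\mathcal U$ be an ultrafilter refining the given filter. By \ref{thmB}(1), its image has a unique limit in $\bar\fX_{K'}^{\natural}$ for every open subgroup $K'\subset K$. Let $(\xi,g_0)$ represent the limit at level $K$. The set of $g\in g_0K$ such that $(\xi,g)$ represents the limit at level $K'$ is nonempty and closed, and it decreases with $K'$. By compactness, one pair $(\xi,g)$ represents all the limits.

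Given $x$, $x'$ and $k$, the functions $J_k(x)$ and $J_k(x')$ factor through some $\fX_{K'}$. The map from $\bar X^{\natural}\times\{g\}$ to $\bar\fX^{\natural}_{K'}$ is open. So by \ref{RR}(2),
$$R_{\xi,g}(x,x')=\lim_{\mathcal U}J_k(x)/J_k(x')\qquad\text{for all large }k.$$
The right side does not depend on $\mathcal U$. By \ref{sep}, neither does the limit of $\mathcal U$ in $\bar\fX_K^{\natural}$.
\end{proof}

\begin{sbpara}
We prove Theorem \ref{thmB}(2). The target is compact Hausdorff. So it suffices to show that, for each $p\in\bar M_K$, the map $\pi$ has a limit along the filter $\mathcal N$ induced on $M_K^{\an}$ by the neighborhoods of $p$.

Let $K'$ run over the open normal subgroups of $K$. The maps between the spaces $\bar M_{K'}$ are surjective, as their images are compact and dense. Choose a compatible family of points $p_{K'}$ above $p$. The inverse images of the neighborhoods of the $p_{K'}$ generate a filter $\mathcal F$ on $\Omega\times G(\A)$. It is regular by \ref{trop}.

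We claim that the image of each member of $\mathcal F$ belongs to $\mathcal N$. Put $\Delta=K/K'$. The $\Delta$-equivariant projective compactifications $Y$ of $M_{K'}$ are cofinal, as one sees by taking the closure of $M_{K'}$ in a product of translates. The quotient $Y/\Delta$ is a projective compactification of $M_K$. The map $Y^{\an}\to(Y/\Delta)^{\an}=Y^{\an}/\Delta$ is open, and the inverse image of $M_K^{\an}$ is $M_{K'}^{\an}$. This proves the claim.

By \ref{reg}, the map $\pi$ therefore has a limit along $\mathcal N$. The extension is unique by density. It is surjective because its image is compact and contains $\fX_K$.\qed
\end{sbpara}

\begin{sbpara}
We prove Theorem \ref{thmB}(3). By \cite[\S1.3]{FKS2}, the toroidal compactifications are proper and are attached to finite rational cone decompositions. \'Etale locally they are the toric varieties of the cones, with $M_K$ corresponding to the torus. A unit $u$ on $M_K$ is locally a character times a unit, so it extends to a morphism to $\mathbb{P}^1$ after a subdivision. This is all that we use.

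Let $\mathcal N$ be the filter induced on $M_K(\C_v)$ by the neighborhoods of a point of the projective limit. Along $\mathcal N$, each $\log|u|$ either is eventually constant or tends to $\pm\infty$. Let $\mathcal T$ be the set of functions which eventually equal $\frac1j\log|u|+c$, for some unit $u$ on $M_K$, integer $j\geq1$ and constant $c$. Each member of $\mathcal T$ has a limit and an eventually constant sign. So $\mathcal T$ is closed under rational linear combinations, maxima and minima.

On some $U\in\mathcal N$, the ordering of the numbers $|e(x)|$, for nonzero $x\in N^{-1}\hat A^d/\hat A^d$, is constant. Choose $x_1,\dots,x_d$ successively, with $|e(x_i)|$ minimal outside $\sum_{j<i}Ax_j$. At each point of $U$, there is a successive minimum basis with $l_i/N\in\Lambda(x_i)$ for all $i$. Indeed, suppose that this has been arranged for the indices less than $i$. Every class in $N^{-1}\Lambda/\Lambda$ has a shortest representative $\sum_ja_jl_j/N$ with $|a_j|<|N|$. By \eqref{value}, the class $x_i$ is thus represented by $l/N$, with $\mu(l)=\mu(l_i)$ and $l\notin\sum_{j<i}Al_j$. We may take this $l$ as the $i$th vector.

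Use $G(F)$ to make $(l_i)_i$ the standard basis. Then the coset $gK$ is the same at all points of $U$. We obtain a section $U\to\Omega\times\{g\}$ with $g$ fixed. By \ref{reg}, it remains to show that every tropical function restricts on this section to a member of $\mathcal T$.

Normalize $z$ by $|e(x_1)|=1$, and put $h_{i,k}=h(q^{-k}\mu(l_i))$ for $k\geq1$. By orthogonality and \eqref{value}, every $\log|e(x)|$ is a fixed maximum of functions $h_{i,k}$. For $T$-torsion points $x$, only the $h_{i,1}$ occur. We have $h_{i,1}=\log|e(T^{\deg N-1}x_i)|\in\mathcal T$. Solving \eqref{rec} with $a=T$ for $h(t)$ gives
$$h_{i,k+1}=\min_I\frac{h_{i,k}-\log q+\sum_{c\in I}\log|e(c)|}{1+\sharp I},$$
where $I$ runs over the sets of nonzero elements of $T^{-1}\hat A^d/\hat A^d$. By induction, all the $h_{i,k}$ lie in $\mathcal T$.\qed
\end{sbpara}

\subsection{Limits along branches}

A branch defines a point of $\bar M_K$. By \ref{thmB}(2), the map $\pi$ therefore has a limit in $\bar\fX_K^{\natural}$ along it. Call such limits \emph{algebraic}. In this subsection, $P$ is the stabilizer of a subspace $V_0$ of dimension $r$ with $0<r<d$, and $g\in G(\A)$ is fixed.

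\begin{sblem}\label{dense}
The $\nu\in\fZ(P)$ for which the class of $((P,\nu),g)$ is algebraic are dense in $\fZ(P)$.
\end{sblem}

\begin{proof}
The stratum of $P$ is open in the boundary of $\bar X^{\natural}$, and the quotient map is open. So it suffices to find an algebraic boundary point in any open set $U\subset\bar\fX_K^{\natural}$ which meets the boundary.

By \ref{thmB}(2), there are a compactification $Y$ and an open set $U'\subset Y^{\an}$ meeting $(Y\setminus M_K)^{\an}$, such that the inverse image of $U'$ in $\bar M_K$ maps into $U$. The set $U'$ contains a $\C_v$-point of $Y\setminus M_K$. The normalization of an irreducible curve through this point which meets $M_K$ gives a branch with limit in $U$. This limit is a boundary point, because $M_K^{\an}\to\fX_K$ is proper.
\end{proof}

\begin{sblem}\label{phase}
Suppose that a branch has limit the class of $((P,\nu),g)$. Fix representatives $\nu_0$ and $\nu_1$, let $\Psi=\Psi_{0,\nu_0}$, and let $c>0$. Then there are points $s_j\to o$ and norms $\mu^{(j)}$ on $V_v$ such that $(\mu^{(j)},g)$ represents $\pi(s_j)$ and
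$$\mu^{(j)}_0\to\nu_0,\qquad q^{-j}\mu^{(j)}_1\to\Psi^{-1}\circ(c\nu_1).$$
\end{sblem}

\begin{proof}
We may replace $D$ by a finite cover, $K$ by an open subgroup, and $g$ by another element of its original coset $gK$. So we may assume that $K$ preserves $\hat A^d$ and acts trivially on $a^{-1}\hat A^d/\hat A^d$. Choose $x\in a^{-1}\hat A^d$ with $i(x)=1$.

By \ref{conseq}(1), we can represent $\pi(s)$ by $(\mu^s,g)$ with $\mu^s\to(P,\nu)$ in $\bar X^{\natural}$. Scale $\mu^s$ so that $\mu^s_0\to\nu_0$, and put $\Psi^s=\Psi_{0,\mu_0^s}$. Then $\Psi^s\to\Psi$, and
$$\Psi^s\circ\mu^s_1=c_s\nu_1^s\qquad\text{with }\nu_1^s\to\nu_1\text{ and }c_s\to\infty.$$
Fix a large $k$. By \ref{RR}(1), \ref{trans}(1) and \eqref{scale}, the quotient $J_k(x)/c_s^r$ tends to a positive constant.

On the other hand, $J_k(x)$ is built from units on $M_K$ as in \ref{trop}. If $t$ is a local parameter at $o$, it therefore equals $-\alpha\log|t(s)|+\beta$ near $o$. Here $\alpha>0$, since $c_s\to\infty$. As $|\C_v^\times|$ is dense in $\R_{>0}$, we can choose $s_j\to o$ with $q^{-j}c_{s_j}\to c$. Then
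$$q^{-j}\mu_1^{s_j}=(\Psi^{s_j})^{-1}\circ(q^{-j}c_{s_j}\nu_1^{s_j})\to\Psi^{-1}\circ(c\nu_1).\qedhere$$
\end{proof}

\begin{sblem}\label{flows}
Let $\Psi=\Psi_{0,\nu_0}$, and let $f$ be a continuous map from the space of norms on $(V/V_0)_v$ to a Hausdorff space. Suppose that
$$f(c\eta)=f(\eta)=f(\Psi^{-1}\circ(c\Psi)\circ\eta)$$
for all norms $\eta$ and all $c>0$. Then $f$ is constant.
\end{sblem}

\begin{proof}
Any two norms have a common orthogonal basis \cite{GI}. So we may fix a basis $(e_i)_{1\leq i\leq n}$ and restrict $f$ to the norms for which it is orthogonal. These have coordinates $u_i=\log_q\eta(e_i)$ in $\R^n$.

Put $\psi(u)=\log_q\Psi(q^u)$. This function is smooth, with positive derivative, outside the set $B$ of logarithms to base $q$ of the nonzero values of $\nu_0$. The set $B$ is a nonempty finite union of cosets of $\Z$. The function $w=1/\psi'$ has a nonzero jump at every point of $B$, because $\vol_{\nu_0}$ jumps there. For each $\theta\in\R$, the map $f$ is invariant under the flow
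$$u_i\mapsto\psi^{-1}(\psi(u_i+\theta)+t)-\theta\qquad(1\leq i\leq n).$$
Where no $u_i+\theta$ lies in $B$, this flow is smooth for small $t$, with velocity $(w(u_i+\theta))_i$.

Let $u\in\R^n$ satisfy $u_i-u_j\notin B-B$ for all $i\neq j$. The functions $\theta\mapsto w(u_i+\theta)$ then have disjoint sets of jumps, so they are linearly independent. Hence there are $\theta_1,\dots,\theta_n$ whose flows are smooth near $u$ and have linearly independent velocities at $u$. By the inverse function theorem, $f$ is constant near $u$.

Thus $f$ is locally constant outside a locally finite union of hyperplanes. Being continuous, it is constant.
\end{proof}

\begin{sbpara}
We prove Theorem \ref{thmA}. The map $\bar\fX_K\to\bar\fX_K^{\flat}$ is a quotient map, by \ref{facts}(1). So if $f$ factors through it, then $f\circ\pi$ has limits along branches by \ref{thmB}(1) and (2).

Conversely, suppose that $f\circ\pi$ has a limit along every branch. In the situation of \ref{phase}, the norms $\mu^{(j)}$ converge in the Satake topology to
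$$\xi_c=(P,(\nu_0,\Psi^{-1}\circ(c\nu_1))).$$
Hence the value of $f$ at the class of $(\xi_c,g)$ is independent of $c$. By \ref{dense} and continuity, this holds for all $\nu_0$ and $\nu_1$. By \ref{flows}, the value of $f$ at the class of $((P,(\nu_0,\eta)),g)$ is then independent of $\eta$.

Any point $(Q,\nu)$ of $\bar X$ above $(V_0,\nu_0)\in\bar X^{\flat}$ is the Satake limit of such points: take $\eta=\bigoplus_{i\geq1}q^{ik}\nu_i$ and let $k\to\infty$. So $f$ is constant on the fibers of $\bar\fX_K\to\bar\fX_K^{\flat}$.

Finally, let $d\geq3$. For a line $V_0$, the fiber of $\bar X\to\bar X^{\flat}$ is uncountable, whereas $G(F)$ is countable. So the identity of $\bar\fX_K$ does not factor through $\bar\fX_K^{\flat}$.\qed
\end{sbpara}

\begin{sbpara}
We prove Theorem \ref{thmC}. Suppose that $\sigma\circ\pi$ has a limit in $\bar\fX_K$ along every branch. By \ref{thmA}, it is enough to deduce that $\sigma$ is the identity. Since $G(F)$ is dense in $G(F_v)$, the map $\sigma$ is $G(F_v)$-equivariant.

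Take $r=d-1$, and fix a complement of $V_0$. In the situation of \ref{phase}, put $\eta_c=\Psi^{-1}\circ(c\nu_1)$. As $c$ varies, $\eta_c$ runs over all norms on the line $(V/V_0)_v$. There are $p_j\in P(F_v)$, trivial on $(V_0)_v$, such that
$$p_j\mu^{(j)}=\mu_0^{(j)}\oplus q^{-j}\mu_1^{(j)}\to\nu_0\oplus\eta_c.$$
Hence $\sigma(\mu^{(j)})=p_j^{-1}\sigma(p_j\mu^{(j)})$ has the Satake limit $(P,\phi_P(\sigma(\nu_0\oplus\eta_c)))$. By assumption, the class of this point in $\bar\fX_K$ does not depend on $c$. The point itself thus varies continuously in a countable subset of $\fZ(P)$, so it is constant. By \ref{dense}, we conclude that for every $\nu_0$, the class of the restriction of $\sigma(\nu_0\oplus\eta)$ to $(V_0)_v$ is independent of $\eta$.

Now let $(e_i)_i$ be an orthogonal basis for a norm $\mu$, and put $u_i=\log_q\mu(e_i)$. By the last conclusion and equivariance,
$$\log_q\frac{\sigma(\mu)(e_i)}{\sigma(\mu)(e_j)}=\beta(u_i-u_j)\qquad(i\neq j)$$
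for a single continuous function $\beta$ on $\R$. As $d\geq3$, this function is additive. Rescaling $e_i$ shows that $\beta(u+1)=\beta(u)+1$. So $\beta$ is the identity.

Therefore $\sigma(\mu)/\mu$ takes the same value on any two orthogonal vectors. Any two nonzero vectors are orthogonal to a common third one, again because $d\geq3$. Hence $\sigma(\mu)$ is proportional to $\mu$.\qed
\end{sbpara}

\end{document}
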